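\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\si}{\sigma_{\mathrm{int}}}
\newcommand{\sbd}{\sigma_{\mathrm b}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title[Boundary value problems with shifts in $L^p$]{Elliptic Boundary Value Problems with Shifts in $L^p$\\ and the Growth of Groups}
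\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $\Gamma$ act by diffeomorphisms, globally or partially, on a compact manifold whose boundary may be empty. The action need not be isometric. We study the operators generated by Boutet de Monvel's calculus and the shifts. For topologically free actions of amenable groups, such an operator is known to be Fredholm in $L^2$ exactly when its trajectory symbols are invertible.

We prove this criterion in $L^p$, $1<p<\infty$, in all dimensions, for groups of subexponential growth. On a closed manifold it follows that
\[
\sum D_gT_g\colon H^s_p\to H^{s-m}_p\qquad\text{and}\qquad \sum D_gJ_g^{1/2-1/p}T_g\colon H^s\to H^{s-m}
\]
are Fredholm simultaneously and have the same index, where $J_g$ is the Jacobian. With $p=\infty$, the second operator decides the Fredholm property in H\"older spaces.

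For $p\ne2$ amenability is not enough. A polycyclic group satisfies the criterion for all its topologically free actions if and only if it is virtually nilpotent. For arbitrary amenable groups we give a criterion in which Fourier multipliers take the place of the trajectory symbols.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of a discrete group $\Gamma$ on a compact manifold $Y$ gives rise to the operators with shifts, or \emph{$\Gamma$-operators},
\[
D=\sum_{g\in\Gamma}D_gT_g,\qquad T_gu=u\circ g^{-1}.
\]
The sum is finite, and the $D_g$ are pseudodifferential operators or, if $Y$ has a boundary, operators in Boutet de Monvel's calculus. The first question about $D$ is whether it is Fredholm. In the Sobolev spaces $H^s$ the answer is due to Antonevich and Lebedev \cite{AL94,ABL98}: if $\Gamma$ is amenable and acts topologically freely, then $D$ is Fredholm if and only if its \emph{trajectory symbols} are invertible. These are difference operators on $\Gamma$, obtained by freezing the coefficients along an orbit. See \cite{NSS08,SS12,BS20} for the resulting index theory and \cite{BSS26} for actions that are not free.

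The theory has recently been extended to manifolds with boundary which are not invariant under the group. Baldare, Nazaikinskii, Savin and Schrohe \cite{BNSS26} use transmission problems. Ewert, Savin and Schrohe \cite{ESS26} cut the manifold along the images of its boundary and work with the resulting isometric partial action. Like the earlier proofs, theirs rest on the isomorphism theorem for $C^*$-crossed products and are confined to Hilbert spaces.

Classical elliptic theory, however, is equally valid in the spaces $H^s_p$ and in H\"older spaces, which are the ones needed for nonlinear problems. For operators with shifts an $L^p$ theory is available in dimension one, where Karlovich \cite{Kar89} and Karlovich and Silbermann \cite{KS04} treat singular integral operators with groups of shifts of subexponential growth. In dimension one a fibre of the cosphere bundle has only two points. In higher dimensions the $n$-th term of a Neumann series for $D$ contains products of Fourier multipliers $m(A\xi)$, where the $A$ are codifferentials of words of length $n$. Their condition numbers grow exponentially in general, so Mikhlin's theorem loses an exponential factor and the series cannot be summed. We know of no Fredholm criterion for $p\neq2$ that covers general non-isometric actions in dimension $d\ge2$, even for $\Gamma=\Z$.

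In this paper we prove such a criterion for all groups of subexponential growth, including boundary value problems and the partial actions of \cite{ESS26}. We also show that it is false for amenable groups in general.

Section~\ref{s:ops} introduces the operators and their symbols. In Section~\ref{s:local} we combine Simonenko's method of frozen coefficients \cite{Sim65} with F{\o}lner sets. For amenable $\Gamma$, this reduces the Fredholm property in $L^p$ to the uniform invertibility of certain Fourier multipliers $D_x$, $x\in Y$, with values in operators on the orbit (Theorem~\ref{t:local}). For $p=2$ Plancherel's theorem then gives the known criterion. For $p\ne 2$ one has to decide whether the pointwise inverse of the symbol of $D_x$ is again a multiplier.

The tool for this is developed in Section~\ref{s:mult}. Suppose that the derivatives of a homogeneous multiplier on $\R^d$ are controlled by $M$ linear maps, and that these maps and their inverses have norm at most $e^L$. We show that its norm on $L^p$ is
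\[
O\big((ML)^{d+1}\big).
\]
Thus the distortion enters only through its logarithm. Multipliers controlled by a fixed number of norms were studied in \cite{NRSW18}; here the dependence on $M$ and $L$ is the point. The estimate yields a Wiener lemma, in the tradition of \cite{Hul72,Jaf90}, for matrices of multipliers over a group of subexponential growth.

In Section~\ref{s:main} we reduce the half-space problems $D_x$ to matrices of this kind on the boundary. The action is allowed to shear the normal direction. We obtain the main result (Theorem~\ref{t:main}): for a topologically free action of a group of subexponential growth,
\[
D\text{ is Fredholm on }L^p\iff\text{its trajectory symbols are uniformly invertible on }\ell^p .
\]

Section~\ref{s:p} deals with the dependence on $p$. On a closed manifold the Fredholm property and the index in $H^s_p$ reduce to those of an explicit operator in $H^s$, so that the known index formulas apply. We also obtain a Fredholm criterion in H\"older spaces on closed manifolds. For the isometric partial actions of \cite{ESS26} neither ellipticity nor the index depends on $p$. For other actions the boundary condition can depend on $p$, even if the volume is preserved.

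Finally, Section~\ref{s:exp} shows that a horseshoe in a single fibre of the cosphere bundle destroys the criterion for every $p\ne2$. This happens already for a polycyclic group of automorphisms of the $3$-torus. Among polycyclic groups, the criterion holds precisely for the virtually nilpotent ones (Theorem~\ref{t:poly}).

\section{Boutet de Monvel operators with shifts}\label{s:ops}

Let $Y$ be a compact Riemannian manifold of dimension $d$. Its boundary may be empty; otherwise we assume $d\ge2$. Unless stated otherwise, $1<p<\infty$ and $1/p+1/p'=1$. Functions take values in $\C^N$, which we omit from the notation. We write $\Op(f)$ for the Fourier multiplier with symbol $f$. An operator $T$ is \emph{bounded below} if $\|Tu\|\ge c\|u\|$ for some $c>0$.

\subsection{Frozen coefficients}
Let $\Psi(Y)$ be the algebra of classical operators $P_++G$ of order and type zero in Boutet de Monvel's calculus \cite{BM71,Gru96}. It is invariant under adjoints and diffeomorphisms. Its elements are bounded on $L^p(Y)$, and they are compact if their principal symbols vanish \cite{Gru90}. In particular they commute with continuous functions modulo compact operators.

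An operator $P\in\Psi(Y)$ has an interior symbol $\si(P)(x,\xi)$ and a boundary symbol $\sbd(P)(x,\xi')$. At $x\in\partial Y$ we use orthonormal coordinates $(y',t)$ on $T_xY$ in which the inward half-space is $\{t\ge0\}$. The dual coordinates are $\xi=(\xi',\xi_d)$. The boundary symbol acts on $L^p(\R_+)$. It is the sum of the truncated multiplier $\si(P)(x,\xi',D_t)_+$ and an integral operator with kernel
\begin{equation}\label{e:green}
|\xi'|\,\gamma\big(\xi'/|\xi'|,\,|\xi'|t,\,|\xi'|t'\big),
\end{equation}
where $\gamma$ is smooth in the first variable and a Schwartz function of $t,t'\ge0$.

For $x\in Y^\circ$ let $P_{[x]}=\Op(\si(P)(x,\cdot))$, acting on $L^p(T_xY)$. For $x\in\partial Y$ let $P_{[x]}$ be the multiplier in $y'$ with symbol $\sbd(P)(x,\cdot)$, acting on $L^p$ of the inward half-space. These operators commute with dilations. They depend continuously on $x\in Y^\circ$ and on $x\in\partial Y$.

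\begin{lemma}\label{l:freeze}
Let $P$ be a finite matrix over $\Psi(Y)$ and $x\in Y$. Use coordinates $y$ centred at $x$ in which the Riemannian measure is Lebesgue measure and, if $x\in\partial Y$, the manifold is given by $y_d\ge0$. There is a constant $C$ with the following property. If $\delta$ is small and $(u_j)$ is a weakly null sequence in $L^p$ supported in $\{|y|\le\delta\}$, then $Pu_j$ and $P_{[x]}u_j$ tend to zero in $L^p$ outside $\{|y|\le2\delta\}$, and
\[
\limsup\|Pu_j-P_{[x]}u_j\|_{L^p(|y|\le2\delta)}\le C\delta\limsup\|u_j\|_p .
\]
\end{lemma}

\begin{proof}
Off the diagonal, the kernels of both operators are $O(|y-z|^{-d})$. They therefore map $L^p(|y|\le\delta)$ compactly into $L^p$ of the complement of $\{|y|\le2\delta\}$.

Fix a cutoff $\psi$ equal to $1$ near $x$. Taylor's formula for the principal symbols gives
\[
\psi(P-P_{[x]})\psi=\sum_i y_iQ_i+R.
\]
The $Q_i$ are sums of truncated pseudodifferential and singular Green operators of order and type zero, hence bounded. The remainder $R$ consists of terms of lower order and of operators with bounded kernels, which come from the low frequencies. So $R$ is compact, and the estimate follows.
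\end{proof}

Put $v^\varepsilon(y)=\varepsilon^{-d/p}v(y/\varepsilon)$. For compactly supported $v$ the lemma gives, in the chart,
\begin{equation}\label{e:blowup}
\|Pv^\varepsilon-(P_{[x]}v)^\varepsilon\|_p\to0\qquad(\varepsilon\to0).
\end{equation}
In particular, a diffeomorphism acts on $P_{[x]}$ through its differential at $x$.

\subsection{Trajectory symbols}
Let a countable group $\Gamma$ act on $Y$ by diffeomorphisms. Put
\[
J_g(x)=|\det d_x(g^{-1})|,\qquad U_g=U_g^{(p)}=J_g^{1/p}T_g .
\]
This is a representation of $\Gamma$ by isometries of $L^p(Y)$. We consider the operators
\begin{equation}\label{e:D}
D=\sum_{g\in S}D_gU_g\colon L^p(Y)\to L^p(Y),\qquad D_g\in\Psi(Y),
\end{equation}
where $S\subset\Gamma$ is finite, symmetric and contains $e$. We set $D_g=0$ for $g\notin S$. Then
\begin{equation}\label{e:unfold}
U_h^{-1}Du=\sum_kD_{hk}\,U_k^{-1}u,\qquad\text{where}\quad D_{hk}:=U_h^{-1}D_{(hk^{-1})}U_h\in\Psi(Y).
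\end{equation}
A double subscript always denotes a matrix entry.

\begin{definition}
The \emph{trajectory symbols} of $D$ are the matrices
\begin{align*}
\si(x,\xi)&=\big(\si(D_{hk})(x,\xi)\big)_{h,k\in\Gamma}&&\text{on }\ell^p(\Gamma),&&(x,\xi)\in T^*Y\setminus0,\\
\sbd(x,\xi')&=\big(\sbd(D_{hk})(x,\xi')\big)_{h,k\in\Gamma}&&\text{on }\ell^p(\Gamma,L^p(\R_+)),&&(x,\xi')\in T^*\partial Y\setminus0 .
\end{align*}
We call $D$ \emph{elliptic in $L^p$} if they are all invertible, with uniformly bounded inverses.

The \emph{local operator} of $D$ at $x$ is $D_x=((D_{hk})_{[x]})_{h,k}$. It acts on $\ell^p(\Gamma,L^p(T_xY))$, with the half-space in place of $T_xY$ if $x\in\partial Y$.
\end{definition}

Explicitly, the $(h,k)$ entry of $\si(x,\xi)$ is the principal symbol of $D_{(hk^{-1})}$ at the point $(hx,(d_xh)^{-T}\xi)$. The adjoint $D^*$ has the form \eqref{e:D} on $L^{p'}$. Its symbols and local operators are the adjoints of those of $D$.

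The following hypothesis is needed only for the necessity of our conditions.

\begin{assumption}\label{a:free}
The actions on $Y$ and on $\partial Y$ are topologically free: for $g\ne e$, the fixed point set of $g$ in each of these spaces has empty interior.
\end{assumption}

By Baire's theorem the points with trivial stabilizer are then dense in $Y$ and in $\partial Y$.

\subsection{Partial actions and problems of arbitrary order}\label{s:partial}
In \cite{ESS26}, the manifold $Y$ has finitely many components and $\Gamma$ acts by diffeomorphisms $\theta_g\colon Y_{g^{-1}}\to Y_g$, where each $Y_g$ is a union of components. The $U_g$ are extended by zero. The symbols at $x$ are then matrices over $\{h: x\in Y_{h^{-1}}\}$.

This situation reduces to a global action. Modulo compact operators, $D$ is a direct sum over the orbits of components. Let $X_1,\dots,X_n$ be one such orbit and choose $g_i$ with $\theta_{g_i}X_1=X_i$. The subgroup $\Gamma_1=\{g:\theta_gX_1=X_1\}$ acts globally on $X_1$. The isometry $u\mapsto(U_{g_i}^{-1}u|_{X_1})_i$ turns the corresponding summand of $D$ into an $n\times n$ system of the form \eqref{e:D} for $\Gamma_1$. For $x\in X_1$ the index set is $\bigsqcup_ig_i\Gamma_1$, so the symbols and local operators of the two problems agree. Our hypotheses on $\Gamma$ pass to subgroups. Hence the results of Sections \ref{s:local}--\ref{s:p} hold for these partial actions, and it suffices to prove them for global ones.

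\begin{remark}
General boundary value problems can be brought into the form \eqref{e:D}. Each space
\[
H^k_p(Y)\oplus\bigoplus_jB^{k_j-1/p}_{p,p}(\partial Y),\qquad k,k_j\in\Z,\quad k\ge0,
\]
is isomorphic to $L^p(Y)$ by an invertible element of the calculus. To see this, use the order reductions of \cite{Gru90} and remove the boundary summands one at a time with the Dirichlet isomorphism $H^2_p(Y)\to L^p(Y)\oplus B^{2-1/p}_{p,p}(\partial Y)$. Composition with these isomorphisms turns a Boutet de Monvel matrix with shifts, of order $m\le k$ and type at most $k$, into an operator \eqref{e:D}.
\end{remark}

\section{Local principle for amenable groups}\label{s:local}

\begin{theorem}\label{t:local}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma$ is amenable and the $D_x$, $x\in Y$, are invertible with uniformly bounded inverses, then $D$ is Fredholm on $L^p(Y)$.
\item[(ii)] If Assumption~\ref{a:free} holds and $D$ is Fredholm on $L^p(Y)$, then the $D_x$ are invertible with uniformly bounded inverses.
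\end{enumerate}
\end{theorem}

\begin{proof}
Let $c(D)$ be the infimum of $\liminf\|Du_j\|$ over all weakly null sequences of unit vectors. Since $L^p$ is reflexive, $D$ is Fredholm if and only if $c(D)>0$ and $c(D^*)>0$. It therefore suffices to compare $c(D)$ with the lower bounds of the $D_x$, and to apply the result also to $D^*$.

1. Suppose that $\|D_xv\|\ge c\|v\|$ for all $x$ and $v$. Let $F\subset\Gamma$ be finite and $P=(D_{hk})_{h\in SF,\,k\in F}$. Then $P_{[x]}$ is a restriction of $D_x$. We claim that every weakly null sequence $(w_j)$ of constant norm in $\ell^p(F,L^p(Y))$ satisfies
\begin{equation}\label{e:sim}
\liminf\|Pw_j\|\ge\tfrac c2\|w_j\| .
\end{equation}
By Lemma~\ref{l:freeze}, every point has a neighbourhood such that this holds for sequences supported in it. Choose finitely many continuous functions $\varphi_i\ge0$, each supported in such a neighbourhood, with $\sum\varphi_i^p=1$. Pass to a subsequence along which all the norms involved converge. As $[P,\varphi_i]$ is compact,
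\[
\lim\|Pw_j\|^p=\sum_i\lim\|P\varphi_iw_j\|^p\ge(c/2)^p\sum_i\lim\|\varphi_iw_j\|^p .
\]
This proves \eqref{e:sim}.

2. Suppose in addition that $\|u_j\|=1$, $u_j\to0$ weakly and $Du_j\to0$. Put $w_j=(U_k^{-1}u_j)_{k\in F}$, so that $\|w_j\|^p=|F|$. If $Sh\subset F$, then $(Pw_j)_h\to0$ by \eqref{e:unfold}. Every other component of $Pw_j$ has norm at most $\sum_g\|D_g\|$. Hence \eqref{e:sim} gives
\[
(c/2)^p|F|\le\Big(\sum_g\|D_g\|\Big)^p\;\#\{h\in SF:Sh\not\subset F\}.
\]
This fails for a suitable F{\o}lner set $F$. Thus $c(D)>0$, which proves (i).

3. Let $x$ have trivial stabilizer, and let $v=(v_k)$ be a finitely supported family of test functions. Put $u_\varepsilon=\sum_kU_kv_k^\varepsilon$. For small $\varepsilon$ the summands have disjoint supports, so $\|u_\varepsilon\|=\|v\|$. Moreover $u_\varepsilon\to0$ weakly, and
\[
Du_\varepsilon=\sum_hU_h\sum_kD_{hk}v_k^\varepsilon .
\]
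By \eqref{e:blowup}, the $h$-th term concentrates at $hx$, and $\|Du_\varepsilon\|\to\|D_xv\|$. Therefore $\|D_xv\|\ge c(D)\|v\|$. For fixed $v$ the left side is continuous in $x\in Y^\circ$ and in $x\in\partial Y$. So the inequality holds for all $x$, which proves (ii).
\end{proof}

\section{Fourier multipliers and tame matrices}\label{s:mult}

\subsection{Multipliers controlled by many linear maps}
Let $1\le\nu\le d$, and let $\A$ be a finite set of injective linear maps from $\R^\nu$ to Euclidean spaces of dimension at most $2d$. For a $C^{d+1}$ function $f$ on $\R^\nu\setminus0$ with values in a Banach space, put
\[
[f]_\A=\sup\big\{\|\partial_\eta^jf(\xi)\|:\ 0\le j\le d+1,\ \ |A\eta|\le|A\xi|\text{ for all }A\in\A\big\}.
\]
Here $\partial_\eta$ is the derivative in the direction $\eta$. Enlarging $\A$ decreases $[f]_\A$, and we have $[f_1f_2]_\A\le2^{d+1}[f_1]_\A[f_2]_\A$.

\begin{lemma}\label{l:key}
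Suppose that $\A$ has at most $M$ elements and that, for some $L\ge1$,
\[
e^{-L}|\xi|\le|A\xi|\le e^L|\xi|\qquad\text{for all }A\in\A,\ \xi\in\R^\nu .
\]
Then, for $\psi\in C_c^\infty(\R^\nu\setminus0)$,
\[
\int\|\mathcal F^{-1}(\psi f)(y)\|\log(2+|y|)\,dy\le C(ML)^{d+1}[f]_\A ,
\]
where $C$ depends only on $d$ and $\psi$.
\end{lemma}

\begin{proof}
We may add the identity to $\A$; then $[\psi f]_\A\le C[f]_\A$. Consider the quadratic forms
\[
G_\zeta(\eta)=\sum_{A\in\A}\frac{|A\eta|^2}{|A\zeta|^2},\qquad\zeta\ne0 .
\]
If $G_\zeta(\xi-\zeta)\le1/4$, then $1/2\le|A\xi|/|A\zeta|\le3/2$ for all $A$, and so $G_\zeta/4\le G_\xi\le4G_\zeta$. Thus $G$ is a slowly varying metric in the sense of \cite[Section 18.4]{Hor85}, with constants independent of $\A$.

1. We use a continuous partition of unity, as in \cite[Section 2.2]{Ler10}. Choose a smooth $\chi\ge0$ with $\chi=1$ on $[0,1/8]$ and $\chi=0$ on $[1/4,\infty)$. Put
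\[
\chi_\zeta(\xi)=\chi(G_\zeta(\xi-\zeta)),\qquad w(\xi)=\int\chi_\zeta(\xi)\sqrt{\det G_\zeta}\,d\zeta .
\]
As a function of $\zeta$, $\chi_\zeta(\xi)$ equals $1$ for $G_\xi(\xi-\zeta)\le1/32$ and vanishes for $G_\xi(\xi-\zeta)>1$. Hence $w\ge c$ and $|\partial_\eta^jw(\xi)|\le CG_\xi(\eta)^{j/2}$ for $j\le d+1$. We write
\[
\psi f=\int_\Omega f_\zeta\sqrt{\det G_\zeta}\,d\zeta,\qquad f_\zeta=\psi f\chi_\zeta/w ,
\]
where $\Omega$ is a compact annulus depending only on $\psi$.

In $G_\zeta$-orthonormal coordinates, $f_\zeta$ is supported in a ball of radius $1/2$, and its derivatives of order at most $d+1$ are $O([f]_\A)$. In the dual coordinates $\tilde y$, its inverse Fourier transform is therefore $O([f]_\A(1+|\tilde y|)^{-d-1})$. The $L^1$ norm of an inverse Fourier transform is invariant under linear changes of coordinates, and $|y|\le CM^{1/2}e^{2L}|\tilde y|$. Consequently
\[
\int\|\mathcal F^{-1}f_\zeta(y)\|\log(2+|y|)\,dy\le CML\,[f]_\A .
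\]

2. It remains to show that $\int_\Omega\sqrt{\det G_\zeta}\,d\zeta\le C(ML)^\nu$. By the Cauchy--Binet formula,
\[
\sqrt{\det G_\zeta}\le\sum\frac{|\det(\ell_1,\dots,\ell_\nu)|}{|A_1\zeta|\cdots|A_\nu\zeta|}.
\]
The sum runs over the at most $CM^\nu$ choices of linearly independent rows $\ell_i$ of matrices $A_i\in\A$. On $\Omega$ we have $|A_i\zeta|\ge\max(|\ell_i\zeta|,ce^{-L})$ and $|\ell_i\zeta|\le Ce^L$. After the substitution $t_i=\ell_i\zeta$, the integral of each term is at most
\[
\Big(\int_{|t|\le Ce^L}\frac{dt}{\max(|t|,ce^{-L})}\Big)^\nu\le CL^\nu .\qedhere
\]
\end{proof}

Fix a smooth $\phi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\phi(2^{-j}t)=1$ for $t>0$, and put $\phi_j(\xi)=\phi(2^{-j}|\xi|)$. For a Hilbert space $E$ let $Z(E)$ be the completion of $\mathcal F^{-1}C_c^\infty(\R^\nu\setminus0,E)$ in the Besov norm
\[
\|v\|^p=\sum_j\|\Op(\phi_j)v\|^p_{L^p(\R^\nu,E)} .
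\]
This norm depends on the Euclidean norm chosen on $\R^\nu$. If two Euclidean norms differ by a factor at most $e^L$, $L\ge1$, the resulting norms on $Z(E)$ differ by a factor at most $CL$. Indeed, each dyadic shell of one meets $O(L)$ shells of the other.

\begin{corollary}\label{c:mult}
In the situation of Lemma~\ref{l:key}, let $f$ be homogeneous of degree zero.
\begin{enumerate}
\item[(i)] If $f$ is matrix valued, then $\|\Op(f)\|_{L^p\to L^p}\le C_p(ML)^{d+1}[f]_\A$.
\item[(ii)] If the values of $f$ are operators $E\to E'$, the same bound holds for $\Op(f)\colon Z(E)\to Z(E')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii) follows from the lemma with $\psi=1$ on $\supp\phi_0$, by scaling and Young's inequality. For (i), let $k=\mathcal F^{-1}(\phi_0f)$. The kernel of $\Op(f)$ is $\sum_jk_j$, where $k_j=2^{j\nu}k(2^j\cdot)$. We have
\[
\int_{|y|>2|z|}|k_j(y-z)-k_j(y)|\,dy\le\min\Big(2^j|z|\,\|\nabla k\|_1,\ 2\int_{|y|>2^j|z|}|k|\,dy\Big).
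\]
By Bernstein's inequality, the sum over $j$ is at most $C\int|k|\log(2+|y|)\,dy$. Since also $\sup|f|\le[f]_\A$, H\"ormander's theorem \cite{Hor60} on convolution operators applies.
\end{proof}

\subsection{A Wiener lemma}\label{s:tame}
We say that $\Gamma$ has \emph{subexponential growth} if all its finitely generated subgroups do. Such a group is amenable. The symbols and local operators of \eqref{e:D} are direct sums of those for the subgroup generated by $S$, taken at points of the orbit. We may therefore assume that $S$ generates $\Gamma$. Let $\rho(h,k)$ be the word length of $hk^{-1}$, and let $\beta(n)=|S^n|$. Then $\beta(n)\le C_\varepsilon e^{\varepsilon n}$ for every $\varepsilon>0$.

\begin{definition}
A \emph{system} consists of Euclidean norms $|\cdot|_h$ on $\R^\nu$ and nonempty sets $\A_{h,n}$ of linear maps as above, for $h\in\Gamma$ and $n\ge0$, such that
\begin{enumerate}
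\item[(S1)] $\A_{k,m}\subset\A_{h,n}$ whenever $\rho(h,k)+m\le n$;
\item[(S2)] $\A_{h,n}$ has at most $\beta(n)^2$ elements;
\item[(S3)] $e^{-c(n+1)}|\xi|_h\le|A\xi|\le e^{c(n+1)}|\xi|_h$ for all $A\in\A_{h,n}$.
\end{enumerate}
Let $a(\xi)=(a_{hk}(\xi))_{h,k\in\Gamma}$ be a matrix of operators between two Hilbert spaces. It is \emph{tame} if $a=\sum_{n\ge0}a^{(n)}$, where $a^{(n)}$ is homogeneous of degree zero, $a^{(n)}_{hk}=0$ for $\rho(h,k)>n$, and
\[
[a^{(n)}_{hk}]_{\A_{h,n}}\le Ce^{-\alpha n}\qquad\text{for some }C,\alpha>0 .
\]
\end{definition}

It is enough to have the last two conditions with $n$ replaced by a fixed multiple of $n+1$, since the terms can be renumbered. By (S1) and the bound on $\beta$, sums, products and adjoints of tame matrices are tame.

Let $Z_h(E)$ be the space $Z(E)$ for the norm $|\cdot|_h$. By (S1) and (S3), $|\cdot|_h$ and $|\cdot|_k$ differ by a factor at most $e^{c(\rho(h,k)+2)}$. Apply Corollary~\ref{c:mult} with $M=\beta(n)^2$ and $L=C(n+1)$, and sum over $n$. We find that, for tame $a$,
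\begin{equation}\label{e:decay}
\|\Op(a_{hk})\|\le Ce^{-\alpha\rho(h,k)/2}.
\end{equation}
This holds as a map from $Z_k(E)$ to $Z_h(E')$ and, for matrix valued entries, also on $L^p(\R^\nu)$. By Schur's test, $\Op(a)$ is bounded on the $\ell^p$-sums of these spaces. In the same way, $a(\xi)$ is bounded on $\ell^r$ for $1\le r\le\infty$, uniformly in $\xi$.

\begin{proposition}\label{p:wiener}
Let $a$ be tame. Suppose that for some $r\in[1,\infty]$ and $c>0$,
\[
\|a(\xi)v\|_{\ell^r}\ge c\|v\|_{\ell^r}\qquad\text{for all }\xi\ne0\text{ and all finitely supported }v .
\]
Then $a$ has a tame left inverse. Its constants depend only on $c$, $\beta$, and the constants of $a$ and of the system.
\end{proposition}

\begin{proof}
1. We pass from $\ell^r$ to $\ell^2$ by a standard argument with weights, cf.~\cite{Sjo95}. Let $w_l$ be multiplication by $e^{-\varepsilon\rho(\cdot,l)}$. The entries of $a$ decay exponentially, so $\|a-w_law_l^{-1}\|_{\ell^r\to\ell^r}\le c/2$ for small $\varepsilon$, uniformly in $l$ and $\xi$. Hence
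\[
\|v_l\|\le\|w_lv\|_{\ell^r}\le\frac2c\|w_lav\|_{\ell^r}\le\frac2c\sum_he^{-\varepsilon\rho(h,l)}\|(av)_h\| .
\]
By subexponential growth and Schur's test, $a(\xi)$ is uniformly bounded below on $\ell^2$. Thus, for a small $\delta>0$, the tame matrix $b=1-\delta a^*a$ satisfies $\|b(\xi)\|\le\vartheta<1$ on $\ell^2$. It suffices to show that $(1-b)^{-1}$ is tame, because $\delta(1-b)^{-1}a^*$ is a left inverse of $a$.

2. Write $b=\sum b^{(n)}$. Then $\|b^{(n)}(\xi)\|\le C\beta(n)e^{-\alpha n}$ on $\ell^2$. For $n_0\ge1$ and $z\in\C$ put
\[
b(z)=z\sum_{n\le n_0}b^{(n)}+\sum_{n>n_0}z^nb^{(n)} .
\]
Choose first $n_0$ large, and then $r_0\in(1,e^{\alpha/2})$ close to $1$, so that for all $\xi$
\begin{equation}\label{e:small}
r_0\Big\|\sum_{n\le n_0}b^{(n)}\Big\|+\sum_{n>n_0}r_0^n\|b^{(n)}\|\le\vartheta'<1 .
\end{equation}
Expand $(1-b(z))^{-1}=\sum_jz^jR_j$. Then $R_0=1$ and $(1-b)^{-1}=\sum_jR_j$. Moreover $R_j$ is a sum of products $b^{(n_1)}\cdots b^{(n_i)}$ with $n_1+\dots+n_i\le n_0j$. In particular $(R_j)_{hk}=0$ for $\rho(h,k)>n_0j$.

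3. Fix $h$ and $j\ge1$. Define $\tilde b(z)$ by dropping the terms with $n>n_0j$ from $b(z)$ and compressing to the ball $S^{n_0j}h$. This does not change row $h$ of $R_j$. By \eqref{e:small}, $\|\tilde b(z)\|\le\vartheta'$ for $|z|\le r_0$.

Let $\eta$ satisfy $|A\eta|\le|A\xi|$ for all $A\in\A_{h,2n_0j}$. By (S1), tameness applies in this direction to every entry that remains. So for $i\le d+1$ and $|z|\le r_0$,
\[
\|\partial_\eta^i\tilde b(z)\|\le C\sum_nr_0^{n+1}\beta(n)e^{-\alpha n}\le C' .
\]
Hence the derivatives $\partial_\eta^i(1-\tilde b(z))^{-1}$ are bounded independently of $h$ and $j$. Cauchy's inequality gives
\[
[(R_j)_{hk}]_{\A_{h,2n_0j}}\le C''r_0^{-j}.
\]
Thus $\sum R_j$ is tame.
\end{proof}

\section{Fredholm criterion}\label{s:main}

Until the statement of Theorem~\ref{t:main}, $\Gamma$ has subexponential growth. We fix $x\in Y$. All constants will be independent of $x$.

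\subsection{The interior symbol}\label{s:int}
Let $A_h=(d_xh)^{-T}$, and put
\[
|\xi|_h=|A_h\xi|,\qquad\A_{h,n}=\{A_k:k\in S^nh\}.
\]
This is a system. Indeed, $A_kA_h^{-1}$ is a codifferential of $kh^{-1}$, and so has norm at most $e^{c\rho(h,k)}$. The nonzero entries in row $h$ of $\sigma=\si(x,\cdot)$ have the form $f(A_h\xi)$, where $f$ ranges over a bounded set of smooth homogeneous functions. Hence $\sigma$ is tame.

\begin{lemma}\label{l:int}
If $\sigma(\xi)$ is uniformly invertible on $\ell^r(\Gamma)$ for one $r\in(1,\infty)$, then $q=\sigma^{-1}$ is tame. Consequently $\sigma(\xi)$ is uniformly invertible on every $\ell^r(\Gamma)$, and $\Op(\sigma)$ is invertible on $\ell^p(\Gamma,L^p(\R^d))$.
\end{lemma}

\begin{proof}
The tame left inverse given by Proposition~\ref{p:wiener} is bounded on $\ell^r$, so it equals $q$. Now use \eqref{e:decay}.
\end{proof}

\subsection{Reduction to the boundary}
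Let $x\in\partial Y$, and assume that $\sigma$ satisfies the hypothesis of Lemma~\ref{l:int}. We use coordinates $(y',t)$ on each $T_{hx}Y$ as in Section~\ref{s:ops}. The map $A_h$ preserves the conormal direction. Frozen operators are invariant under dilations, so we may multiply $A_h$ by a positive number and assume that
\[
A_h\xi=(A_h'\xi',\ \xi_d-c_h\xi').
\]
The linear form $c_h$ describes the shear. We still have $\|A_kA_h^{-1}\|\le e^{c\rho(h,k)}$, with a larger $c$. On $\R^{d-1}$ put $|\xi'|_h=|A_h'\xi'|$ and
\[
A_{lm}\xi'=\big(A_l'\xi',\ A_m'\xi',\ (c_l-c_m)\xi'\big),\qquad\A'_{h,n}=\{A_{lm}:l,m\in S^nh\}.
\]
Applying $A_kA_h^{-1}$ to $(A_h'\xi',0)$, we see that $|A_k'\xi'|$ and $|(c_k-c_h)\xi'|$ are at most $e^{c\rho(h,k)}|\xi'|_h$. Exchanging $h$ and $k$ gives a lower bound for $|A_k'\xi'|$. So this is again a system.

Let $\chi$ be the characteristic function of $\{t>0\}$. We write $\sigma$ and $q$ also for the corresponding multipliers. Then $D_x=\chi\sigma\chi+G$, where $G$ is the singular Green part. Put
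\[
G'=G-(1-\chi)\sigma\chi,\qquad G''=\chi\sigma(1-\chi).
\]
Express an entry in row $h$ of $G'$ or $G''$ in the coordinates at $hx$. By the transmission condition, it has a kernel of the form \eqref{e:green}, where $\gamma$ is now a Schwartz function on each closed quadrant of the $(t,t')$-plane \cite[Section 2.6]{Gru96}. These functions $\gamma$ form a bounded set.

We factor them by means of the Laguerre basis $(\varphi_l)_{l\in\Z}$ of $L^2(\R)$. The Schwartz seminorms of $\varphi_l$ on the two half-lines grow polynomially in $l$. The coefficients in the expansion $\gamma=\sum_l\varphi_l(t)\gamma_l(\cdot,t')$ decrease rapidly \cite[Section 2.2]{Gru96}. With $E=\ell^2(\Z,\C^N)$ we thus have $\gamma=\kappa(t)\tau(\cdot,t')$, where
\[
\kappa(t)v=\sum_l\langle l\rangle^{-m_0}\varphi_l(t)v_l\quad(v\in E),\qquad\tau=(\langle l\rangle^{m_0}\gamma_l)_{l}.
\]
We take $m_0$ so large that the finitely many Schwartz seminorms of $\kappa$ used below are finite. Note that $\kappa$ is the same for all entries.

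With $\omega'=A_h'\xi'$, define Poisson and trace symbols by
\begin{equation}\label{e:KB}
\begin{aligned}
(K_h(\xi')v)(t)&=e^{itc_h\xi'}|\omega'|^{1/p}\kappa(|\omega'|t)v,\\
B_{hk}(\xi')u&=|\omega'|^{1/p'}\int\tau\big(\omega'/|\omega'|,|\omega'|t\big)e^{-itc_h\xi'}u(t)\,dt .
\end{aligned}
\end{equation}
Here $\tau$ belongs to the $(h,k)$ entry of $G'$ or of $G''$. This defines a diagonal matrix $K$ and two matrices $B'$, $B''$ such that
\[
G'=KB',\qquad G''=KB'',\qquad B'=B'\chi,\qquad B''=B''(1-\chi).
\]

We shall use these operators in two settings:
\begin{enumerate}
\item[(a)] as multipliers, with $\mathcal X=\ell^p(\Gamma,L^p(\R^d))$ and $\mathcal Z$ the $\ell^p$-sum of the $Z_h(E)$;
\item[(b)] for fixed $\xi'\ne0$, with $\mathcal X=\ell^p(\Gamma,L^p(\R))$ and $\mathcal Z=\ell^p(\Gamma,E)$. Here $D_x$ stands for $\sbd(x,\xi')$.
\end{enumerate}

\begin{lemma}\label{l:BS}
In both settings, the operators $\sigma,q\colon\mathcal X\to\mathcal X$, $K\colon\mathcal Z\to\mathcal X$ and $B',B''\colon\mathcal X\to\mathcal Z$ are uniformly bounded. The operator $D_x$ is bounded below on $\chi\mathcal X$ if and only if
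\[
\mathcal S=\begin{pmatrix}1+B'qK\\ B''qK\end{pmatrix}\colon\mathcal Z\to\mathcal Z\oplus\mathcal Z
\]
is bounded below. The two lower bounds control each other uniformly.
\end{lemma}

\begin{proof}
1. In setting (a), $\sigma$ and $q$ are bounded by \eqref{e:decay}. By de Leeuw's theorem \cite{dL65}, restricting an $L^p$ multiplier to a line along which it is continuous does not increase its norm. So \eqref{e:decay} also holds in setting (b). There the bounds for $K$, $B'$, $B''$ follow by scaling.

To estimate $K_h$ in setting (a), pass to the coordinates at $hx$. This removes $A_h'$ and $c_h$, and multiplies the norms of $L^p(\R^d)$ and $Z_h(E)$ by the same constant. Then
\[
\|(K_hv)(\cdot,t)\|_p\le C\sum_j2^{j/p}(1+2^j|t|)^{-2}\|\Op(\phi_j)v\|_p .
\]
Split the $t$-axis into dyadic intervals. Since the sequence $2^{j/p}(1+2^j)^{-2}$ is summable over $\Z$, Young's inequality gives $\|K_hv\|_p\le C\|v\|$. Similarly
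\[
\|\Op(\phi_j)B_{hk}u\|_p\le C\int2^{j/p'}(1+2^j|t|)^{-2}\|u(\cdot,t)\|_p\,dt ,
\]
and the dual inequality shows that $B_{hk}$ is bounded.

2. Put $\mathcal Ru=((\sigma+KB')u,\,B''u)$ for $u\in\mathcal X$. With $u_+=\chi u$ and $u_-=(1-\chi)u$,
\[
(\sigma+KB')u=D_xu_++\sigma u_-,\qquad\sigma u_-=(1-\chi)(\sigma+KB')u+KB''u .
\]
Therefore $\|u_-\|+\|D_xu_+\|\le C\|\mathcal Ru\|$. Also $\mathcal Ru_+=(D_xu_+,0)$. So $\mathcal R$ is bounded below if and only if $D_x$ is.

3. Given $v\in\mathcal Z$, put $u=-qKv$. Then
\[
\mathcal Ru=-\big(K(1+B'qK)v,\ B''qKv\big),\qquad v=(1+B'qK)v+B'u .
\]
So a lower bound for $\mathcal R$ gives one for $\mathcal S$. Conversely, let $\mathcal Ru=(f,f'')$ and put $v=B'u$. Then
\[
u=qf-qKv,\qquad\mathcal Sv=(B'qf,\ B''qf-f'').
\]
So a lower bound for $\mathcal S$ gives one for $\mathcal R$.
\end{proof}

\begin{lemma}\label{l:Stame}
The matrix $\mathcal S(\xi')$ is tame for the system $(\A'_{h,n})$.
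\end{lemma}

\begin{proof}
Let $B$ be $B'$ or $B''$, and write $q=\sum q^{(n)}$. By Parseval's formula, the $(h,k)$ entry of $Bq^{(n)}K$ is a sum over $l\in Sh$ of integrals
\[
F(\xi')=\frac1{2\pi}\int f(\xi)\,d\xi_d,\qquad f(\xi)=\tilde B_{hl}(A_h\xi)\,q^{(n)}_{lk}(\xi)\,\tilde K(A_k\xi),
\]
where
\[
\tilde K(\omega)=|\omega'|^{-1/p'}\hat\kappa\Big(\frac{\omega_d}{|\omega'|}\Big),\qquad\tilde B_{hl}(\omega)=|\omega'|^{-1/p}\hat\tau\Big(\frac{\omega'}{|\omega'|},-\frac{\omega_d}{|\omega'|}\Big).
\]
The function $F$ is homogeneous of degree zero and vanishes unless $k\in I:=S^{n+1}h$. We have to show that $[F]_{\A'_{h,n+1}}\le Ce^{-\alpha n}$.

1. The $j$-th derivatives of $\hat\kappa(s)$ and $\hat\tau(\cdot,s)$ in $s$ are $O(\langle s\rangle^{-1-j})$. Suppose that $\eta=(\eta',\eta_d)$ satisfies
\begin{equation}\label{e:good}
|A_m'\eta'|\le|A_m'\xi'|,\qquad|A_m\eta|\le2|A_m\xi|\qquad\text{for all }m\in I .
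\end{equation}
Then, for $j\le d+1$,
\begin{equation}\label{e:fbound}
\|\partial_\eta^jf(\xi)\|\le Ce^{-\alpha n}\,\frac{|A_h'\xi'|^{1/p'}}{|A_h\xi|}\cdot\frac{|A_k'\xi'|^{1/p}}{|A_k\xi|}.
\end{equation}
The first fraction has constant norm in $L^p(d\xi_d)$, and the second has constant norm in $L^{p'}(d\xi_d)$. So the right side of \eqref{e:fbound} has integral at most $Ce^{-\alpha n}$.

2. Fix $\xi'$ and $\eta'$ with $|A_{lm}\eta'|\le|A_{lm}\xi'|$ for all $l,m\in I$. We lift $\eta'$ to a direction satisfying \eqref{e:good}. Taking $l=m$ gives the first inequality in \eqref{e:good}. For every $\xi_d$, the triangle inequality gives
\begin{equation}\label{e:tri}
|(c_l-c_m)\eta'|\le|A_{lm}\xi'|\le|A_l\xi|+|A_m\xi| .
\end{equation}
As in McShane's formula for Lipschitz extensions, define
\[
V(\xi_d)=\min_{m\in I}\big(c_m\eta'+|A_m(\xi',\xi_d)|\big).
\]
This function has Lipschitz constant at most $1$. By \eqref{e:tri}, $|V(\xi_d)-c_m\eta'|\le|A_m\xi|$ for all $m\in I$. Hence $\eta=(\eta',V(\xi_d))$ satisfies \eqref{e:good}.

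3. For $|\varepsilon|\le1/4$, the substitution $\xi_d\mapsto\xi_d+\varepsilon V(\xi_d)$ gives
\[
F(\xi'+\varepsilon\eta')=\frac1{2\pi}\int f(\xi+\varepsilon\eta)\,\big(1+\varepsilon V'(\xi_d)\big)\,d\xi_d .
\]
For these $\varepsilon$, the quantities $|A_m\xi|$ and $|A_m'\xi'|$ change at most by a factor $2$. By \eqref{e:fbound} we may therefore differentiate under the integral:
\[
\partial_{\eta'}^jF(\xi')=\frac1{2\pi}\int\big(\partial_\eta^jf+jV'\,\partial_\eta^{j-1}f\big)\,d\xi_d=O(e^{-\alpha n}).\qedhere
\]
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:main}
Let $1<p<\infty$, and let $D$ be as in \eqref{e:D}.
\begin{enumerate}
\item[(i)] If $\Gamma$ has subexponential growth and $D$ is elliptic in $L^p$, then $D$ is Fredholm on $L^p(Y)$.
\item[(ii)] If Assumption~\ref{a:free} holds and $D$ is Fredholm on $L^p(Y)$, then $D$ is elliptic in $L^p$.
\end{enumerate}
For groups of subexponential growth, the condition on the interior symbol is equivalent to its uniform invertibility on $\ell^2(\Gamma)$.
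\end{theorem}

\begin{proof}
(i) By Lemma~\ref{l:int}, the $D_x$ with $x\in Y^\circ$ are uniformly invertible. Let $x\in\partial Y$. By Lemma~\ref{l:BS} in setting (b), $\mathcal S(\xi')$ is uniformly bounded below on $\ell^p(\Gamma,E)$. By Lemma~\ref{l:Stame} and Proposition~\ref{p:wiener}, it has a tame left inverse. By \eqref{e:decay}, $\Op(\mathcal S)$ is then bounded below on the $\ell^p$-sum of the $Z_h(E)$. Lemma~\ref{l:BS} in setting (a) shows that $D_x$ is bounded below, uniformly in $x$. The same argument applies to $D^*$ and $p'$. So the $D_x$ are uniformly invertible, and Theorem~\ref{t:local} applies.

(ii) By Theorem~\ref{t:local}, $D_x$ and $D_x^*$ are uniformly bounded below. For $x\in Y^\circ$, test $D_x$ on $\varepsilon^{d/p}\psi(\varepsilon y)e^{iy\xi}v$, where $\hat\psi\in C_c^\infty$ and $v$ is finitely supported. Letting $\varepsilon\to0$ gives the same lower bound for $\si(x,\xi)$. By continuity it extends to $x\in\partial Y$. The same test in the variables $y'$ gives a lower bound for $\sbd(x,\xi')$. The adjoint symbols are treated likewise, so $D$ is elliptic.

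The last assertion is contained in Lemma~\ref{l:int}.
\end{proof}

\section{Dependence on $p$}\label{s:p}

Throughout this section $\Gamma$ has subexponential growth.

\subsection{Ellipticity and index}
For fixed $D_g\in\Psi(Y)$ write $D^{(p)}=\sum D_gU_g^{(p)}$. The matrices $\si$ and $\sbd$ do not depend on $p$; only the spaces on which they act do.

\begin{theorem}\label{t:index}
Suppose that $d_xg$ is conformal for all $x\in\partial Y$ and $g\in\Gamma$. This holds if $\partial Y=\emptyset$ or if the action is isometric. If $D^{(p)}$ is elliptic in $L^p$ for one $p\in(1,\infty)$, then this is true for all $p$. In that case the index of $D^{(p)}$ on $L^p(Y)$ is independent of $p$.
\end{theorem}

\begin{proof}
The interior condition is independent of $p$ by Lemma~\ref{l:int}. By \eqref{e:KB}, the reduced boundary symbols for different $p$ are related by
\[
\mathcal S^{(p)}_{hk}(\xi')=\big(|\xi'|_h/|\xi'|_k\big)^{1/2-1/p}\,\mathcal S^{(2)}_{hk}(\xi').
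\]
In the conformal case all $A_h'$ are orthogonal, so $\mathcal S^{(p)}=\mathcal S^{(2)}$. By Proposition~\ref{p:wiener}, a uniform lower bound for $\mathcal S$ on one space $\ell^p$ implies one on every such space. Lemma~\ref{l:BS}, applied to $D$ and $D^*$, gives the first assertion.

Next, $D^{(r)}=\sum D_gJ_g^{1/r-1/p}U_g^{(p)}$. Ellipticity in $L^2$ is stable under small perturbations of the coefficients. By the first assertion and Theorem~\ref{t:main}, there is thus a $\delta>0$ such that $D^{(r)}$ is Fredholm on $L^p$ whenever $|1/r-1/p|<\delta$.

On this connected open set of pairs $(p,r)$, the index is locally constant in $r$ by norm continuity. It is locally constant in $p$ by the stability theorem of \cite{Shn74,KM98}. That theorem says that an operator which is bounded on $L^p$ for all $p$ in an open interval, and Fredholm for $p=p_0$, is Fredholm with the same index for $p$ near $p_0$. Hence the index is constant.
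\end{proof}

\begin{corollary}\label{c:sob}
Let $Y$ be closed and suppose that Assumption~\ref{a:free} holds. Let the $D_g$ be classical pseudodifferential operators of order $m$, and let $s\in\R$. Then
\[
\sum D_gT_g\colon H^s_p\to H^{s-m}_p\qquad\text{and}\qquad\sum D_gJ_g^{1/2-1/p}T_g\colon H^s\to H^{s-m}
\]
are Fredholm simultaneously, and their indices agree. In particular, for volume preserving actions neither the Fredholm property nor the index depends on $p$.
\end{corollary}

\begin{proof}
Let $\Lambda=(1+\Delta)^{1/2}$, where $\Delta\ge0$ is the Laplacian, and put
\[
P_g=\Lambda^{s-m}D_gT_g\Lambda^{-s}T_g^{-1}J_g^{-1/p}\in\Psi(Y).
\]
After composition with $\Lambda^{s-m}$ and $\Lambda^{-s}$, the two operators become $\sum P_gU_g^{(p)}$ and $\sum P_gU_g^{(2)}$, modulo compact operators. Now apply Theorems \ref{t:main} and \ref{t:index}.
\end{proof}

The last statement of the corollary has no analogue for boundary value problems.

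\begin{example}
Let $\Z$ act on $Y=\mathbb T^2\times[0,1]$ through a symmetric matrix in $SL_2(\Z)$ with eigenvalue $\lambda>1$, and let $U$ be the shift by the generator. Let $G$ be a singular Green operator with kernel \eqref{e:green} equal to $2|\xi'|e^{-|\xi'|(t+t')}$. Consider $D=z-GU$ with $z\neq0$.

The symbol of $G$ has rank one. Factoring it as in \eqref{e:KB}, we see that $\sbd$ is invertible exactly when $z$ lies outside the spectrum of the shift on $\ell^p(\Z)$ with weights
\[
\frac{2\rho_n^{1/p}}{1+\rho_n},\qquad\rho_n=\frac{|\xi'|_{n-1}}{|\xi'|_n}.
\]
For generic $\xi'$ we have $\rho_n\to\lambda^{\mp1}$ as $n\to\pm\infty$. The number of $n$ for which $\rho_n$ is not close to $\lambda^{\pm1}$ is bounded uniformly in $\xi'$. So $D$ fails to be Fredholm on $L^p$ exactly for $z$ in the closed annulus with radii $2\lambda^{1/p}/(1+\lambda)$ and $2\lambda^{1/p'}/(1+\lambda)$. This annulus reduces to a circle only for $p=2$.
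\end{example}

\subsection{H\"older spaces}
Let $C^s_*=B^s_{\infty,\infty}$ be the H\"older--Zygmund spaces \cite{Tri92}. For non-integer $s>0$ they are the usual H\"older spaces.

\begin{theorem}\label{t:holder}
Under the hypotheses of Corollary~\ref{c:sob}, the operator $\sum D_gT_g\colon C^s_*\to C^{s-m}_*$ is Fredholm if and only if $\sum D_gJ_g^{1/2}T_g\colon H^s\to H^{s-m}$ is Fredholm.
\end{theorem}

\begin{proof}
By order reduction we may assume $s=m=0$. We have to show that $D=\sum D_gT_g$ is Fredholm on $C^0_*$ if and only if $\si$ is uniformly invertible on $\ell^2(\Gamma)$. We use the norm $\sup_{j\ge0}\|\Delta_ju\|_\infty$ on $C^0_*$, where $\Delta_j=\phi(2^{-j}\Lambda)$.

1. There is a constant $C$ such that the essential norm on $C^0_*$ of every $P\in\Psi(Y)$ satisfies
\begin{equation}\label{e:ess}
\|P\|_{\mathrm{ess}}\le C\sup_x\big\|\mathcal F^{-1}\big(\phi_0\,\si(P)(x,\cdot)\big)\big\|_{L^1}.
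\end{equation}
Indeed, $\Delta_jP$ is a semiclassical operator with parameter $2^{-j}$ and compactly supported principal symbol $\phi_0\si(P)$, see \cite[Chapter 14]{Zwo12}. So its norm on $L^\infty$ is at most the supremum in \eqref{e:ess} plus $o(1)$. Moreover $\Delta_jP(1-\sum_{|i-j|\le2}\Delta_i)$ tends to zero as an operator $C^0_*\to L^\infty$. Since each $\Delta_j$ has finite rank, \eqref{e:ess} follows.

The shift $T_g$ has norm $1$ on $L^\infty$. For $g\in S^n$ it has norm at most $e^{cn}$ on $C^{\pm1}_*$. Interpolate first to $C_*^{\pm\varepsilon}$ and then to $C^0_*$. This gives $\|T_g\|_{C^0_*\to C^0_*}\le C_\varepsilon e^{c\varepsilon n}$ for every $\varepsilon\in(0,1)$.

2. Suppose that $\si$ is uniformly invertible on $\ell^2$. The operator $D^\dagger=\sum T_g^{-1}D_g^*$ has the symbol $\si^*$. For small $\delta>0$, the symbol $b$ of $R=1-\delta D^\dagger D$ satisfies $\|b\|\le\vartheta$ with $0<\vartheta<1$.

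Write $R^n=\sum_{g\in S^{2n}}R_{n,g}T_g$. The principal symbol of $R_{n,g}$ is the $(e,g^{-1})$ entry of $b^n$. This entry does not change if $b$ is compressed to $S^{2n}$. By Leibniz' rule, its seminorm $[\,\cdot\,]_{\A_{e,2n}}$ is therefore at most $Cn^{d+1}\vartheta^n$. Lemma~\ref{l:key} and Step 1 give
\[
\|R^n\|_{\mathrm{ess}}\le C_\varepsilon\,\beta(2n)\,\big(n^2\beta(2n)\big)^{d+1}e^{2c\varepsilon n}\,\vartheta^n .
\]
So $R$ has essential spectral radius at most $\vartheta$, and $D^\dagger D$ is Fredholm. The same holds for $DD^\dagger$. Hence $D$ is Fredholm.

3. Suppose that $D$ is Fredholm on $C^0_*$. It is the adjoint of $\sum(U_g^{(1)})^{-1}D_g^*$ on $B^0_{1,1}$, which is then Fredholm too. Each of the two operators satisfies an estimate $\|u\|\le C\|Du\|+C\|\Lambda^{-1}u\|$ in its space $B^0_{r,r}$, where $r=\infty$ or $r=1$. Let $x$ have trivial stabilizer, let $v$ be finitely supported, and let $\psi$ be supported near $x$. Test the estimate on
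\[
u_\lambda=\sum_hU_h^{(r)}\big(\psi e^{i\lambda y\xi}v_h\big),\qquad\lambda\to\infty .
\]
To leading order, $\Delta_j$ multiplies an oscillating function $ae^{i\lambda\varphi}$ by $\phi(2^{-j}\lambda|d\varphi|)$. Hence, for large $\lambda$, the $B^0_{r,r}$-norms of $u_\lambda$ and of the leading term of its image are comparable to their $L^r$-norms, with absolute constants. Also $\Lambda^{-1}u_\lambda\to0$.

Shrinking $\supp\psi$, we obtain uniform lower bounds for $\si(x,\xi)$ on $\ell^\infty$ and for $\si(x,\xi)^*$ on $\ell^1$, on finitely supported vectors. By continuity they hold for all $x$. Proposition~\ref{p:wiener} shows that $\si$ is uniformly invertible on $\ell^2$.
\end{proof}

\section{Groups of exponential growth}\label{s:exp}

In this section $Y$ is closed and $N=1$. We show that Theorem~\ref{t:main}(i) does not extend to amenable groups. The mechanism is related to the failure of Rubio de Francia's inequality \cite{RdF85} for $p<2$. Shifts can move many waves from one place to disjoint places, and this turns an $\ell^2$-sum into an $\ell^p$-sum.

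\begin{definition}
Let $x_0$ be a fixed point of $\Gamma$. A \emph{horseshoe} at $x_0$ consists of elements $g_0,g_1\in\Gamma$ that freely generate a free semigroup, and of compact sets $H_0,H_1\subset S^*_{x_0}Y$, such that:
\begin{enumerate}
\item[(i)] $H_0\cap H_1=\emptyset$ and $g_0H_0\cap g_1H_1=\emptyset$;
\item[(ii)] for every word $w\in\{0,1\}^n$ there is a covector $\xi_w$ with $g_{w_{i-1}}\cdots g_{w_1}\xi_w\in H_{w_i}$ for $i=1,\dots,n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:horse}
Suppose that a topologically free action has a horseshoe, and let $p\ne2$. Then there is an operator \eqref{e:D} which is not Fredholm on $L^p(Y)$, although its trajectory symbols are uniformly invertible on $\ell^r(\Gamma)$ for every $r\in[1,\infty]$.
\end{proposition}

\begin{proof}
Choose $m_j\in C^\infty(S^*Y)$, $j=0,1$, with $0\le m_j\le1$ and $m_j=1$ near $H_j$. We take the supports so small that (i) holds with $\supp m_j$ in place of $H_j$. Let $P_j\in\Psi(Y)$ have the symbol $m_j$, and put
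\[
W=U_{g_0}P_0+U_{g_1}P_1 .
\]
By (i), each row and each column of a trajectory symbol of $W$ has at most one nonzero entry. So these symbols have norm at most $1$ on every $\ell^r(\Gamma)$. We shall show that the essential spectral radius of $W$ on $L^p$ is at least $2^{|1/p-1/2|}$. Then $z-W$ is the desired operator for some $z$ with $|z|>1$.

The adjoint $W^*$ is an operator of the same kind for the horseshoe $(g_j^{-1},g_jH_j)$. We may therefore assume $p<2$. Fix $n$. We have
\[
W^n=\sum_wU_{g_w}P_w,\qquad g_w=g_{w_n}\cdots g_{w_1}.
\]
The principal symbol of $P_w$ equals $1$ near $\xi_w$, and it vanishes near $\xi_{w'}$ for $w'\ne w$. In particular the $\xi_w$ are distinct. The $g_w$ are distinct as well.

Choose a test function $\psi\ne0$ supported in a small neighbourhood of a point that is close to $x_0$ and has trivial stabilizer. Then the sets $g_w(\supp\psi)$ are disjoint. In coordinates at $x_0$ put
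\[
f_\lambda=\psi\,F_\lambda,\qquad F_\lambda=\sum_we^{i\lambda y\xi_w}.
\]
As $\lambda\to\infty$, we have $f_\lambda\to0$ weakly, and $P_wf_\lambda-\psi e^{i\lambda y\xi_w}\to0$ in $L^p$. Hence
\[
\|W^nf_\lambda\|_p\to2^{n/p}\|\psi\|_p .
\]
On the other hand, H\"older's inequality and the Riemann--Lebesgue lemma give
\[
\|f_\lambda\|_p^p\le\Big(\int|\psi|^p\Big)^{1-p/2}\Big(\int|\psi|^p|F_\lambda|^2\Big)^{p/2}\to2^{np/2}\|\psi\|_p^p .
\]
So the essential norm of $W^n$ is at least $2^{n(1/p-1/2)}$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $\mathbb K=\R$ or $\C$, and let $|\alpha_1|\ge7$ and $0<|\alpha_2|\le1/7$. Suppose that $g_0,g_1$ act on an invariant subspace $\mathbb K^2\oplus\R$ of $T^*_{x_0}Y$, preserve the affine plane $\mathbb K^2\times\{1\}$, and act there by
\[
g_j(z_1,z_2)=\big(j+\alpha_1(z_1-j),\ j+\alpha_2(z_2-j)\big),\qquad j=0,1 .
\]
Then there is a horseshoe at $x_0$.
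\end{lemma}

\begin{proof}
The affine plane embeds in $S^*_{x_0}Y$. Let $Q=\{|z|\le2\}$ and $Q_j=\{|z-j|\le3/7\}$. The sets $Q_0,Q_1\subset Q$ are disjoint. The first component of $g_j^{-1}$ and the second component of $g_j$ both map $Q$ into $Q_j$. So $g_0,g_1$ generate a free semigroup, and the sets $H_j=Q_j\times Q$ satisfy (i) and (ii).
\end{proof}

\begin{example}\label{ex:torus}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\Gamma=\Z^2\rtimes_A\Z$ be the group of matrices
\[
\begin{pmatrix}A^k&b\\0&1\end{pmatrix}\in SL_3(\Z),\qquad k\in\Z,\quad b\in\Z^2 .
\]
It acts on $\mathbb T^3$ by the inverse transposed matrices. This action is topologically free and preserves the volume. Let $g_0$ be the element with $k=3$, $b=0$, and let $g_1$ be its conjugate by a nonzero translation. In suitably scaled eigencoordinates of $A$, Lemma~\ref{l:affine} applies at $x_0=0$. The group is amenable, so the trajectory criterion holds in $L^2$. By Proposition~\ref{p:horse} it fails in $L^p$ for every $p\ne2$.
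\end{example}

\begin{theorem}\label{t:poly}
Let $\Gamma$ be a polycyclic group, and let $1<p<\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is virtually nilpotent.
\item[(ii)] For every topologically free action of $\Gamma$ on a closed manifold, every operator \eqref{e:D} that is elliptic in $L^p$ is Fredholm on $L^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Finitely generated virtually nilpotent groups have polynomial growth. So (i) implies (ii) by Theorem~\ref{t:main}. Suppose now that $\Gamma$ is not virtually nilpotent. We construct an action with a horseshoe.

1. We use a theorem of Groves, see \cite[Theorem 1.6 and Sections 4, 5]{Bre07}. It says that a finitely generated solvable group which is not virtually nilpotent has a subgroup $\Gamma_1$ of finite index with a homomorphism to the affine group of a field $\mathbb F$ whose image is not virtually nilpotent. We may take $\mathbb F$ finitely generated.

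The image is not virtually abelian. So it contains a nontrivial translation $b$ and an element $g$ whose multiplier $\alpha$ is not a root of unity. The translations in the image form a finitely generated abelian group, on which multiplication by $\alpha$ is an automorphism. It follows that $\mathbb F$ has characteristic zero and that $\alpha$ is an algebraic unit. By Kronecker's theorem, there are two embeddings of $\mathbb F$ into $\C$ under which $|\alpha|>1$ and $|\alpha|<1$, respectively.

2. The two embeddings define an affine action of $\Gamma_1$ on $\C^2$, and hence a linear action on $V_1=\C^2\oplus\R$. Choose affine coordinates in which $g$ fixes the origin and $b$ is the translation by $(1,1)$. For large $k$, lifts to $\Gamma_1$ of $g^k$ and $bg^kb^{-1}$ act as in Lemma~\ref{l:affine}.

3. Polycyclic groups are linear over $\Z$ \cite[Chapter 5]{Seg83}. Let $V$ be the direct sum of a faithful real representation of $\Gamma$ and the representation induced from $V_1$. The action of $\Gamma$ on the real projective space $Y=\mathbb P(V^*\oplus\R)$ is faithful, and hence topologically free. It fixes $x_0=[0:1]$, and $T^*_{x_0}Y=V$ contains $V_1$. By Lemma~\ref{l:affine} and Proposition~\ref{p:horse}, (ii) fails.
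\end{proof}

For actions such as the one in Example~\ref{ex:torus}, the Fredholm property in $L^p$ is still characterized by Theorem~\ref{t:local}. What fails is the passage from the invertibility of the symbols to that of the multipliers $D_x$.

\end{document}
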